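# End-to-End Probabilistic Bounds for Aggregate Scheduling in Arbitrary Topologies

Claude

*Autonomous unpublished manuscript*

*Abstract*—Probabilistic network calculus yields end-to-end bounds that are linear in the path length if each server meets fresh, independent cross-traffic. In a general network the cross-traffic has already passed other queues, and dependencies may be cyclic. For first-in first-out scheduling the deterministic calculus then has a bound that is independent of the topology only at loads below $1/(n-1)$, where $n$ is the maximal number of hops.

This paper shows that statistical multiplexing removes the restriction on the load. We consider discrete-time networks of any size and topology, fed by independent sources with bounded moment generating functions. At every load $\rho<1$ we prove explicit exponential bounds on backlog and end-to-end delay, provided that the capacity per slot exceeds the burst size of a source by a factor of order $n^2/(1-\rho)^2$, up to a logarithm. As this factor grows, the overflow exponent of every server approaches that of an isolated server. The bounds hold for fluid first-in first-out service and for all work-conserving packet schedulers that do not distinguish flows.

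## I. INTRODUCTION

The calculus with moment generating functions (MGFs) of Fidler [1], which builds on Chang [2], gives performance bounds that grow linearly in the number of servers in series. It assumes that the cross-traffic at different servers is independent. Without independence, delays can grow superlinearly [3]. Tree networks are treated in [4]. In general feed-forward networks one can iterate output bounds [2], [5], but the result then deteriorates with the depth of the whole network, even if all routes are short. Cycles lead to fixed-point problems that need not have a solution.

In the deterministic calculus this difficulty is known to be real. Charny and Le Boudec [6] bounded the delay under aggregate first-in first-out (FIFO) scheduling for all topologies with routes of at most $n$ hops and load $\rho<1/(n-1)$. At higher loads the worst-case delay can be made arbitrarily large by enlarging the network [6], [7]. With long routes, FIFO networks with regulated sessions can even be unstable at arbitrarily small loads [8].

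Independent sources are widely expected to behave better. Bonald, Proutière, and Roberts [9] conjectured that jitter remains negligible, so that interior servers can be dimensioned as if their input were Poisson. Wischik [10] and Eun and Shroff [11] proved that upstream queues can be ignored in the limit of many flows. These limits concern a fixed feed-forward network, and they do not say how many flows suffice when the network is large. Product forms [12] cover all topologies, but they need Poisson sources and special service assumptions, and they do not in general bound FIFO networks with constant service times [13]. Bramson [14] used an entropy function to prove that FIFO networks of Kelly type are stable below capacity. That result does not give tail bounds that are uniform over networks.

This paper derives such bounds. Let every server have capacity at least $C$ per slot and load at most $\rho<1$, let routes have at most $n$ hops, and let $B$ be the burst parameter of the sources. Put

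$$\gamma=\frac{(1-\rho)^2}{8n(n+2)}\cdot\frac CB .$$

We require that $\gamma$ exceeds a logarithmic term, given in (3), which does not involve the size or the topology of the network. Then:

- The total waiting time of any flow is $d$ slots or more with probability at most $e^{-\gamma d/3}$.
- Every server has an exponential backlog bound, whose exponent at backlog zero is asymptotically that of an isolated server.
- In feed-forward networks of any depth, the traffic at every server has almost the MGF bound that it had at the sources. This is a quantitative form of the conjecture in [9] for slotted networks with many flows.

To our knowledge these are the first bounds for aggregate FIFO scheduling of such sources that are uniform over all topologies at every load below one.

We do not propagate envelopes from server to server. Instead we examine the connected cluster of congestion around the event of interest. Describing the cluster takes a logarithmic number of bits per congested slot. We show that the mean traffic, conditioned on this description, carries entropy of order $\gamma$ per congested slot, all of which must come from the sources. The entropy function is that of [14]. Summing over connected witnesses is familiar from Peierls arguments and from delay sequences in packet routing [15]. The new ingredients are a dissipation inequality whose constant depends only on $n$ and $\rho$, and its application to conditional means.

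Sect. II introduces the sources. Sect. III defines the network and proves the entropy estimates. The performance bounds follow in Sect. IV, and Sect. V evaluates the constants. Time is discrete, $t\in\mathbb Z$.

## II. MOMENT GENERATING FUNCTIONS

A queue inside a network can weight the slots of a source unevenly. We therefore bound the MGF for arbitrary weights, and not only for intervals.

**Definition 1 (Sub-Poisson Source)** A source emits an amount $a(t)\ge0$ in slot $t$. It is $(\lambda,B)$-sub-Poisson, where $\lambda,B>0$, if for all real $\theta_t$, of which finitely many are nonzero,

$$\ln \mathsf E\, e^{\sum_t\theta_t a(t)}\le\frac{\lambda}{B}\sum_t\left(e^{B\theta_t}-1\right).\tag{1}$$

Such a source has mean rate $\lambda$. The right hand side of (1) increases with $B$, so $B$ may always be enlarged. Equality holds for Poisson arrivals of bursts of size $B$.

**Example 1 (Bounded Bursts)** By convexity, (1) holds if the $a(t)$ are independent, lie in $[0,B]$, and have mean $\lambda$. It also holds if bursts with independent, identically distributed shapes start according to a Poisson process, and each emits amounts $w_0,w_1,\dots$ in consecutive slots with $\sum_jw_j\le B$. This follows from $e^{\sum_j\theta_jw_j}-1\le\sum_j(w_j/B)(e^{B\theta_j}-1)$.

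Markov-modulated sources, such as on-off sources, are covered by a standard hypercontractivity argument, compare [16].

**Lemma 1 (Markov-Modulated Sources)** *Let $a(t)\in[0,p]$ have mean $\lambda$ and be a function of the current state of a stationary finite Markov chain with law $\pi$. Assume that the $k$-step transition matrix $R$ satisfies $|R(x,y)/\pi(y)-1|\le1/2$ for all $x,y$. Then the source is $(\lambda,4kp)$-sub-Poisson.*

*Proof:* Norms refer to $\pi$. Let $g=1+g_0$, where $g_0$ has mean zero and $\|g_0\|_2=x$. Then $Rg_0$ has mean zero and $|Rg_0|\le x/2$, so that

$$\|Rg\|_4^4\le1+\tfrac32x^2+\tfrac12x^3+\tfrac1{16}x^4\le(1+x^2)^2 .$$

Thus $\|Rg\|_4\le\|g\|_2$ for all $g\ge 0$, and Hölder's inequality gives $\|g'Rg\|_2\le\|g'\|_4\|g\|_2$. We iterate this along each residue class of slots modulo $k$ and combine the $k$ classes by Hölder's inequality. The result is

$$\mathsf Ee^{\sum_t\theta_ta(t)}\le\prod_t\big(\mathsf Ee^{4k\theta_ta(t)}\big)^{1/(4k)} .$$

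Finally $\mathsf Ee^{\theta a(t)}\le\exp[(\lambda/p)(e^{p\theta}-1)]$ by convexity. ∎

The convex conjugate of the bound (1) is $h_\lambda/B$, where

$$h_\lambda(a)=a\ln(a/\lambda)-a+\lambda\ge0 .$$

That is, $\sup_{a\ge0}[\theta a-h_\lambda(a)/B]=(\lambda/B)(e^{B\theta}-1)$. We use the log-sum inequality $h_{\lambda+\lambda'}(a+a')\le h_\lambda(a)+h_{\lambda'}(a')$. With $\psi(x)=x-1-\ln x$ and $x_+=\max[0,x]$, elementary calculus shows for $a,x>0$ that

$$a(1-\lambda/a)_+^2\le2h_\lambda(a),\qquad(1-1/x)_+^2\le2\psi(x),\qquad(1-x)_+^2\le2\psi(x).\tag{2}$$

We write $\mathsf D(\mu)=\mathsf E_\mu\ln(d\mu/d\mathsf P)$ for the relative entropy of a probability measure $\mu$. By Jensen's inequality, $\mathsf E_\mu\ln Y\le\mathsf D(\mu)$ whenever $Y\ge0$ and $\mathsf EY\le1$.

For packet networks we need one published inequality.

**Lemma 2 (Random Order; Carlen, Lieb, and Loss [17])** *If $\sigma$ is a uniform random permutation of $\{1,\dots,k\}$ and $g_1,\dots,g_k$ are nonnegative functions on this set, then*

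$$\mathsf E\prod_{i=1}^kg_i(\sigma(i))\le\prod_{i=1}^k\Big(\frac1k\sum_{j=1}^kg_i(j)^2\Big)^{1/2}.$$

## III. NETWORKS WITH AGGREGATE SCHEDULING

**Definition 2 (Network)** A network has finitely many servers and flows. Flow $f$ has a $(\lambda_f,B)$-sub-Poisson source and a route of at most $n$ distinct servers. The sources are independent. Server $e$ carries at most $N$ flows, has capacity $C_e\ge C$ per slot, and has total rate $\lambda_e\le\rho C_e$, where $\rho<1$.

If $A_e(t)$ arrives at $e$ in slot $t$, the departures and the backlog are

$$D_e(t)=\min[C_e,\,Q_e(t-1)+A_e(t)],\qquad Q_e(t)=Q_e(t-1)+A_e(t)-D_e(t).$$

Data that departs in slot $t$ reaches its next server in slot $t+1$. Before slot $0$ capacities are unlimited and there is no backlog.

Nothing is assumed about the topology. Th. 5 will move the starting time to $-\infty$.

**Definition 3 (Aggregate Scheduling)** We consider two models.

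- **(F) Fluid FIFO.** Data is served in the order of its arrival slots. Data that arrived in the same slot is served in proportion to the amounts of the flows. We put $\delta=B$.
- **(P) Packets.** Amounts and capacities are integers, and $B\ge2$. The packets that arrive at a server in one slot are numbered in uniformly random order. The choice of packets to be sent may depend on their arrival slots and numbers, on the totals $A_e(s)$ since the server was last empty, and on independent coins. We put $\delta=1$.

Model (P) includes FIFO, last-in first-out, and service in random order. We condition on the coins throughout. Some restriction on the scheduler is necessary, since work-conserving rules that distinguish classes can be unstable below capacity even if all classes need the same service [18].

For the rest of the paper we put

$$L=\ln\big(220\,Nn\,(1+C/\delta)\big),\qquad\eta=L/\gamma,\qquad\text{and assume }\ \eta\le1/3.\tag{3}$$

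A *site* is a pair $(e,t)$. It is *congested* if $Q_e(t)>0$, and *active* if $Q_e(t)>0$ or $Q_e(t-1)>0$. An inactive site forwards its arrivals unchanged. The active sites of a server form *busy periods* $\{s_0,\dots,s_1\}$ with $s_1>s_0$, in which exactly the slots before $s_1$ are congested. Data arrives in a busy period if and only if it departs in it.

The *line* of flow $f$ and source slot $x$ is the sequence of sites that data emitted in slot $x$ visits if it never waits. Two sites are *adjacent* if they lie on a common line or are consecutive slots of one server. A site has at most $\Delta=2Nn$ neighbors.

To analyze events up to a slot $T$, we *stop* the network at $T$. Data that departs in slot $T$ or later leaves the network. In each slot after $T$, each flow $f$ injects exactly $\lambda_f$ at each of its servers. In model (P) the remaining packets are then sent first, in the order of arrival slot and number, and the injected amounts are served as in (F). Accordingly we cut all lines at $T$ and regard each later injection as a line with a single site. Stopping changes nothing up to slot $T$, and it leaves only finitely many active sites.

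**Definition 4 (Configuration)** Fix a finite set $Z$ of sites and stop the network at the last slot of $Z$. Let $S$ be the union of all connected components of active sites that contain or are adjacent to a site of $Z$. For a busy period in $S$, let $\alpha_s$ be the total arrivals in slots $s_0,\dots,s$, with $\alpha_{s_0-1}=0$. A *configuration* $E$ is an event that specifies $S$, the congested sites of $S$, and all the numbers $\lfloor\alpha_s/\delta\rfloor$.

A configuration determines for each of its busy periods a stochastic matrix $K(s,t)$, which approximates the fraction of the arrivals of slot $s$ that departs in slot $t$. We always put $K(s_1,s_1)=1$. The other rows are defined as follows.

In model (F), slot $t<s_1$ serves the positions in the block $[(t-s_0)C_e,(t-s_0+1)C_e)$, and we assign all later positions to the block of $s_1$. The arrivals of slot $s$ occupy $[\alpha_{s-1},\alpha_s]$. This is contained in the interval

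$$\Lambda_s=\big[B\lfloor\alpha_{s-1}/B\rfloor,\ B\lfloor\alpha_s/B\rfloor+B\big],$$

whose length is at most $A_e(s)+2B$. We let $K(s,t)$ be the fraction of $\Lambda_s$ that lies in the block of $t$.

In model (P), the configuration fixes all totals $A_e(s)$ of the busy period, and hence the departure slot that belongs to each arrival slot and number. We let $K(s,t)$ be the exact fraction, with $K(s,s)=1$ if $A_e(s)=0$.

Now let $\mu$ be any probability measure concentrated on $E$ under which the amounts have finite means. At a given server, let $\bar a_f(s)$ and $\bar d_f(t)$ be the $\mu$-means of the arrivals and departures of flow $f$. Let $m_f(s,t)$ be the mean amount of $f$ that arrives in slot $s$ and departs in slot $t$. Where $m_f(s,t)>0$ in a busy period of $S$, define

$$y=\frac{\bar d_f(t)K(s,t)}{m_f(s,t)},\qquad z=\frac{\bar a_f(s)K(s,t)}{m_f(s,t)} .$$

Both are positive. Sums written $\sum m\,(\cdot)$ run over these triples $f,s,t$. The next lemma says that a server dissipates entropy whenever it changes the rate of a flow, up to an error that measures how far the mean flows deviate from $K$.

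**Lemma 3 (Dissipation in a Busy Period)** *For each busy period of $S$, with $I'=-\sum m\ln z$,*

$$\sum m\,\psi(z)\le I',\qquad\sum m\,\psi(y)\le I'+\sum_{f}\sum_{s=s_0}^{s_1}\big[h_{\lambda_f}(\bar a_f(s))-h_{\lambda_f}(\bar d_f(s))\big].$$

*Proof:* Since $K$ is stochastic, $\sum mz\le\sum_{f,s}\bar a_f(s)=\sum m$. This gives the first inequality.

Let $\bar D(t)=\sum_f\bar d_f(t)$. Work conservation gives $\bar D(s)=C_e\ge\bar D(t)$ for all $s<s_1$ and all $t$. Together with $K(s_1,s_1)=1$ this shows that

$$\sum my\le\sum_{s,t}K(s,t)\bar D(t)\le\sum_s\bar D(s)=\sum m .$$

Therefore

$$\sum m\,\psi(y)\le-\sum m\ln y=I'+\sum m\ln\frac{\bar a_f(s)}{\bar d_f(t)} .$$

The last sum equals the stated difference of entropies, because $\sum_s\bar a_f(s)=\sum_s\bar d_f(s)$ for each flow. ∎

Let $\mathcal L$ be the finite set of lines that meet $S\cup Z$. On $E$ these lines meet no active site outside $S$. For a line of flow $f$, evaluate $h_{\lambda_f}$ at the mean arrivals at its first site and at the mean departures from its last site. Summing over $\mathcal L$ defines $H_{\rm in}$ and $H_{\rm out}$, respectively. The injections after $T$ contribute zero to $H_{\rm in}$. Let $I\ge0$ be the sum of $I'$ over all busy periods of $S$, and put

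$$J=H_{\rm in}+I,\qquad G=\sum_{(e,t)\in S}\gamma\,C_e/C .$$

**Lemma 4 (Entropy of a Cluster)** *It holds that $J\ge H_{\rm out}$ and $J\ge BG$.*

*Proof:* Sum Lemma 3 over the busy periods of $S$. At inactive sites arrivals equal departures, so the entropy differences telescope along each line of $\mathcal L$. With sums now taken over all of $S$, we obtain

$$\sum m\,\psi(y)+H_{\rm out}\le J,\qquad\sum m\,\psi(z)\le I.\tag{4}$$

This proves the first claim.

For the second, we construct a finite measure on trajectories. Each line of $\mathcal L$ starts a mass equal to its mean input. Mass passes inactive sites without waiting. Mass of flow $f$ that arrives at an active site $(e,s)$ is split among the departure slots $t$ in the proportions $m_f(s,t)/\bar a_f(s)$. It then continues on the line of $f$ through $(e,t)$, which belongs to $\mathcal L$. By induction over time, the masses that arrive at and depart from a site are exactly $\bar a_f$ and $\bar d_f$.

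A trajectory visits at most $n$ servers. Let $u_0$ be the mean input of its first line divided by $\lambda_f$. Let $u_j=\bar d_f(t)/\lambda_f$, where $t$ is its departure slot at the $j$-th server. Then $u_{j-1}/u_j=z_j/y_j$, where $y_j,z_j$ are the values of $y,z$ at that server, and $y_j=z_j=1$ at an inactive site. For nonnegative numbers $1-\prod x_i\le\sum(1-x_i)_+$, and hence

$$(1-1/u_j)_+\le(1-1/u_0)_++\sum_{i\le j}\big[(1-1/y_i)_++(1-z_i)_+\big].$$

Let $R$ be the sum of the squares of all terms on the right, taken along the entire trajectory. By the Cauchy–Schwarz inequality $(1-1/u_j)_+^2\le(2j+1)R$, so that

$$\sum_{j\ge 1}(1-1/u_j)_+^2\le n(n+2)R.\tag{5}$$

We integrate (5) over all trajectories. By (2) and (4), the integral of $R$ is at most $2H_{\rm in}+2J+2I=4J$. On the left, the mass that departs from a congested site $(e,t)\in S$ contributes

$$\sum_f\frac{(\bar d_f(t)-\lambda_f)_+^2}{\bar d_f(t)}\ge\frac{(C_e-\lambda_e)^2}{C_e}\ge(1-\rho)^2C_e ,$$

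where we used $\sum_f\bar d_f(t)=C_e$ and the Cauchy–Schwarz inequality. At least half of the sites of each busy period are congested. Therefore

$$\tfrac12(1-\rho)^2\sum_{(e,t)\in S}C_e\le4n(n+2)J ,$$

which is the second claim. ∎

It is essential that Lemma 4 concerns means. A typical sample path already has large entropy, because each individual flow fluctuates. The conditional means have large entropy only if the conditioning event is unlikely.

**Lemma 5 (Cost of a Cluster)** *It holds that $\mathsf D(\mu)\ge J/B-2|S|$.*

*Proof:* For each line of $\mathcal L$ that starts at a source, let $a$ be its input, $\bar a=\mathsf E_\mu a$, and $\theta=B^{-1}\ln(\bar a/\lambda_f)$. Let $Y$ be the product over these lines of

$$\exp\big[\theta a-(\lambda_f/B)(e^{B\theta}-1)\big],$$

taking the limit $\theta\to-\infty$ if $\bar a=0$. By (1) and the independence of the sources, $\mathsf EY\le1$. Moreover $\mathsf E_\mu\ln Y=H_{\rm in}/B$.

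In model (F) it remains to show that $I\le2B|S|$. Fix a slot $s<s_1$ of a busy period. Let $a_f$ be the arrivals of $f$ in this slot, and let $X_f(t)$ be the part of them that departs in slot $t$. On $E$, proportional service gives

$$X_f(t)\le a_fK(s,t)\,|\Lambda_s|/A_e(s).$$

The function $(x,x')\mapsto x\ln(x/x')$ is jointly convex. So the contribution of slot $s$ to $I$ is at most

$$\mathsf E_\mu\sum_{f,t}X_f(t)\ln\frac{X_f(t)}{a_fK(s,t)}\le\mathsf E_\mu\Big[A_e(s)\ln\frac{|\Lambda_s|}{A_e(s)}\Big]\le\mathsf E_\mu\big[|\Lambda_s|-A_e(s)\big]\le2B .$$

The slot $s_1$ contributes zero.

In model (P), slots after $T$ contribute zero to $I$. For a site $(e,s)\in S$ with $s\le T$, put $g_f(t)=m_f(s,t)/(\bar a_f(s)K(s,t))$ for all $t$ with $K(s,t)>0$, or $g_f=1$ if $\bar a_f(s)=0$. Then $\sum_tK(s,t)g_f(t)=1$.

If $A_e(s)$ has the value specified by $E$, we multiply $Y$ by $g_f(t)^{1/B}$ for each packet that arrives at this site. Here $f$ is the flow of the packet, and $t$ is the departure slot that $E$ assigns to its number. Otherwise we multiply $Y$ by one.

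Given all sources and all numberings of earlier slots, the arrivals of slot $s$ are determined, and their numberings at different servers are independent and uniform. A uniform number has a departure slot with law $K(s,\cdot)$. By Lemma 2, the factor of the site therefore has conditional mean at most

$$\prod_{\text{packets}}\Big(\sum_tK(s,t)g_f(t)^{2/B}\Big)^{1/2}\le1 ,$$

where we used $B\ge2$. After including all sites we still have $\mathsf EY\le1$, and now $\mathsf E_\mu\ln Y=(H_{\rm in}+I)/B$. ∎

**Lemma 6 (Number of Configurations)** *The sum of $e^{2|S|-\eta G}$ over all configurations with $Z\subseteq S$ is at most $1$. The sum over all configurations with $Z\cap S=\emptyset$ is at most $e^{|Z|}$.*

*Proof:* Given $S$, there are at most $2^{|S|}$ choices of congested sites. In a busy period of $k$ slots the numbers $\lfloor\alpha_s/\delta\rfloor$ are nondecreasing and at most $kC_e/\delta$. They can be chosen in at most

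$$\binom{\lfloor kC_e/\delta\rfloor+k}{k}\le\big(\mathrm e\,(1+C_e/\delta)\big)^k$$

ways, where $\mathrm e$ is Euler's number. Each site of $S$ thus has total weight at most

$$2\mathrm e^3(1+C_e/\delta)\exp(-LC_e/C)\le2\mathrm e^3(1+C/\delta)\exp(-L)\le w:=\frac1{\mathrm e\Delta}.$$

The first inequality uses $C_e\ge C$ and $L\ge1$, and the second follows from (3).

Let $F_k$ be the supremum over sites $v$ of $\sum w^{|V|}$, taken over connected sets $V\ni v$ of size at most $k$. Removing $v$ leaves components that contain distinct neighbors of $v$. Hence $F_{k+1}\le w(1+F_k)^\Delta$, and by induction $F_k\le\mathrm ew=1/\Delta$.

Each component of $S\setminus Z$ contains one of the at most $\Delta|Z|$ neighbors of $Z$. So the sum of $w^{|S\setminus Z|}$ over the possible sets $S\setminus Z$ is at most $(1+1/\Delta)^{\Delta|Z|}\le\mathrm e^{|Z|}$. If $Z\subseteq S$, there is an additional factor $w^{|Z|}\le\mathrm e^{-|Z|}$. ∎

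Lemmas 4 and 5 combine to the estimate on which all performance bounds rest: for every $\mu$ concentrated on a configuration,

$$\mathsf D(\mu)\ge(1-\eta)\max\big[G,\ H_{\rm out}/B\big]+\eta G-2|S|.\tag{6}$$

Lemma 6 absorbs the last two terms.

## IV. SCALING OF END-TO-END PERFORMANCE BOUNDS

All theorems of this section concern any network of Def. 2, under either model of Def. 3 and assumption (3). The first replaces the independence of servers that is assumed in [1].

**Theorem 1 (Joint Congestion)** *For every finite set $Z$ of sites,*

$$\mathsf P\{\text{all sites of }Z\text{ are active}\}\le e^{-(\gamma-L)|Z|}.$$

*Proof:* The event is the union of the configurations $E$ with $Z\subseteq S$. For each one of positive probability take $\mu=\mathsf P\{\cdot\,|E\}$, so that $\mathsf D(\mu)=-\ln\mathsf P\{E\}$. Since $G\ge\gamma|Z|$, (6) gives

$$\mathsf P\{E\}\le e^{-(\gamma-L)|Z|}\,e^{2|S|-\eta G}.$$

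Summation with Lemma 6 completes the proof. ∎

For a single server the factor $n^{-2}$ disappears from the exponent.

**Theorem 2 (Backlog Bound)** *For every site $(e,t)$ and all $x\ge0$,*

$$\mathsf P\{Q_e(t)>x\}\le\exp\left[-(1-\eta)\,\frac{h_{\lambda_e}(C_e)}{B}\left(1+\Big\lfloor\frac{x}{C_e-\lambda_e}\Big\rfloor\right)\right].$$

*Proof:* Take $Z=\{(e,t)\}$ and $k=1+\lfloor x/(C_e-\lambda_e)\rfloor$. After slot $t$ the backlog of the stopped network falls by $C_e-\lambda_e$ per slot. If $Q_e(t)>x$, the $k$ sites $(e,t),\dots,(e,t+k-1)$ are therefore congested and belong to $S$. Each has departures $C_e$, and all lines through it end there.

Let $\mu$ be $\mathsf P$ conditioned on a configuration and on $Q_e(t)>x$. The log-sum inequality gives $H_{\rm out}\ge k\,h_{\lambda_e}(C_e)$. Now apply (6) and sum with Lemma 6. ∎

An isolated server that receives Poisson bursts of size $B$ at a fixed load overflows in a slot with probability $\exp[-h_{\lambda_e}(C_e)/B-O(\ln(C_e/B))]$. In model (F) the exponent of Th. 2 at $x=0$ is thus optimal up to the factor $1-\eta$, which tends to one as the capacity grows with $\ln N=o(C/B)$.

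**Theorem 3 (End-to-End Delay Bound)** *Let $W$ be the largest total number of slots that any part of the data emitted by a given flow in a given slot spends waiting. For all integers $d\ge1$,*

$$\mathsf P\{W\ge d\}\le e^{-\gamma d/3},\qquad\mathsf P\{W\ge1\}\le\sum_{e\text{ on the route}}e^{-(1-\eta)h_{\lambda_e}(C_e)/B}.$$

*In particular, with probability at least $1-\varepsilon$ the end-to-end delay, including one slot per hop, is at most*

$$n+\frac{24\,n(n+2)\,B}{(1-\rho)^2\,C}\,\ln\frac1\varepsilon .$$

*Proof:* Data waits only at congested sites. If $W\ge d$, consider the first $d$ waiting slots of a part of the data that waits this long. They are $d$ distinct congested sites, which are determined by the hops at which they occur. There are at most $n^d$ possibilities. Since $\ln n\le L\le\gamma/3$, Th. 1 gives

$$\mathsf P\{W\ge d\}\le n^de^{-(\gamma-L)d}\le e^{-\gamma d/3}.$$

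If $W\ge1$, some site on the line of the data is congested, and Th. 2 applies. The last claim follows with $d=\lfloor(3/\gamma)\ln(1/\varepsilon)\rfloor+1$. ∎

By (3), the coefficient of $\ln(1/\varepsilon)$ is at most $1/L<1$. The delay is therefore at most $n+\ln(1/\varepsilon)$ slots, so the linear scaling of [1] holds here for arbitrary topologies.

Without cycles we can also bound the MGF of the traffic inside the network, with a loss that does not accumulate from server to server.

**Theorem 4 (MGF of Interior Traffic)** *Assume that the network is feed-forward, and put $B'=B/(1-\eta)$. For every server $e$, every finite set $\mathcal T$ of slots, and all real $\theta_t$,*

$$\ln\mathsf E\,e^{\sum_{t\in\mathcal T}\theta_tA_e(t)}\le\frac{\lambda_e}{B'}\sum_{t\in\mathcal T}\big(e^{B'\theta_t}-1\big)+|\mathcal T| .$$

*Proof:* The departures of $e$ do not influence its arrivals. We may therefore end all routes through $e$ at $e$ and give $e$ unlimited capacity. Take $Z=\{e\}\times\mathcal T$. Then $Z\cap S=\emptyset$, and the lines through $Z$ end there.

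Write $\Theta=\sum_t\theta_tA_e(t)$. For a configuration $E$, let $\mu$ have density proportional to $e^\Theta1_E$, and put $\bar A(t)=\mathsf E_\mu A_e(t)$. Then

$$\ln\mathsf E[e^\Theta1_E]=\sum_t\theta_t\bar A(t)-\mathsf D(\mu),\qquad H_{\rm out}\ge\sum_th_{\lambda_e}(\bar A(t)).$$

By (6),

$$\ln\mathsf E[e^\Theta1_E]\le\sum_t\big[\theta_t\bar A(t)-h_{\lambda_e}(\bar A(t))/B'\big]+2|S|-\eta G .$$

Each bracket is at most $(\lambda_e/B')(e^{B'\theta_t}-1)$. Summation with Lemma 6 completes the proof. ∎

In the $(\sigma(\theta),\rho(\theta))$ notation of [1], [2], the arrivals at every server are thus upper constrained with $\sigma(\theta)=0$ and rate $\lambda_e(e^{B'\theta}-1)/(B'\theta)+1/\theta$. The single-server bounds of that calculus apply at any depth.

Finally we pass to the steady state, using disagreement percolation [19].

**Theorem 5 (Steady State)** *Start the network at slot $-\tau$ instead of slot $0$, using the same sources, numberings, and coins for all $\tau$. Almost surely, the backlog and the departures of each flow at any fixed site are constant for all sufficiently large $\tau$. The limit satisfies Ths. 1–4. It is stationary if the sources are stationary and the schedulers are time-invariant.*

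*Proof:* Compare the networks started at $-\tau$ and at $-\tau-1$. The state of a server consists of its queue contents and the totals of its current busy period. It is trivial when the queue is empty. Call a site *discordant* if the departures of some flow, or the states after the slot, differ in the two networks.

Let $(e,t)$ be discordant with $t\ge-\tau$. Then either the states after $(e,t-1)$ differ, or the arrivals of some flow at $(e,t)$ differ. In the second case, there is an earlier site on the line of that flow at which its arrivals agree and its departures differ. In both cases $(e,t)$ has a discordant neighbor that is between $1$ and $n$ slots earlier and is active in at least one of the networks.

Iteration yields a path of $\ell=\lfloor(t+\tau)/n\rfloor$ such sites. There are at most $\Delta^\ell$ paths and $2^\ell$ ways to assign their sites to the two networks. One network receives at least $\ell/2$ sites. By Th. 1 and $\gamma-L\ge2L$,

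$$\mathsf P\{(e,t)\text{ is discordant}\}\le\big(2\Delta e^{-L}\big)^\ell\le55^{-\ell}.$$

This is summable over $\tau$, and the Borel–Cantelli lemma gives the first claim. The bounds pass to the limit by Fatou's lemma. The limit commutes with time shifts, which gives stationarity. ∎

Some dependence on $n$ is necessary in Th. 1. Consider one flow of Poisson bursts that crosses $n$ servers whose capacities decrease strictly, but very slightly, along the route. An overflow at the first server congests all $n$ sites of a line. For $\rho\ge1/2$ the exponent per site therefore cannot exceed the order $(1-\rho)^2C/(Bn)$. We do not know whether the truth is of order $1/n$ or $1/n^2$.

## V. NUMERICAL RESULTS

The table lists values of $C/B$ that satisfy (3) in model (F) with up to $N=10^4$ flows per server. The values apply to networks with any number of servers. The last column is the load up to which the deterministic bound of [6] applies.

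| Hops $n$ | $C/B$ for $\rho=0.5$ | $C/B$ for $\rho=0.8$ | Deterministic load limit |
|---|---|---|---|
| 6 | $1.3\cdot10^5$ | $8.7\cdot10^5$ | 0.20 |
| 10 | $3.5\cdot10^5$ | $2.3\cdot10^6$ | 0.11 |

For example, take $n=6$, $\rho=0.5$, and $C/B=2\cdot10^5$. This corresponds to links of 400 Gb/s, Poisson bursts of 1500 bytes, and slots of 6 ms. Then $\gamma\approx130$ and $\eta\approx0.22$, so every server retains at least 78 percent of the overflow exponent that it would have in isolation. The constants have not been optimized, and the required degree of multiplexing is high.

## VI. CONCLUSIONS

We proved backlog and end-to-end delay bounds for aggregate scheduling that assume independence only at the sources. They hold at every load below one, in networks of any size and with cycles, once the degree of multiplexing is polynomial in the number of hops and in $1/(1-\rho)$. In feed-forward networks the MGF bound of the sources carries over almost unchanged to every server.

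The results have three limits. They say nothing about servers with little multiplexing. They require that flows are treated alike within a slot, which excludes a fixed order of input ports. Condition (1) also excludes sources with unlimited memory, such as periodic ones. The smallest degree of multiplexing that suffices for a given number of hops remains open.
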